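\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nntheorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{nnremark}{Remark}
\newtheorem*{nnexample}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\blup}{\mathrm{Blup}_{\mathcal W}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{Weighted blowups of Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a twisted Dirac structure lifts to the weighted blowup of a submanifold of codimension $>1$, for arbitrary weights. Either the submanifold is a transversal, or the weighting is invariant and an explicit integer, the height, is constant. This extends a theorem of M\u{a}rcu\c{t}, Sch\"u\ss ler and Zambon on ordinary blowups. We also classify, in all dimensions, the weighted homogeneous Poisson structures of negative degree and constant positive height that vanish at the origin. They are the Jacobian structures of $x^2+y^2+z^{2m}$, with $\mathfrak{so}(3)^*$ as the case $m=1$. The proof combines the argument shift method with the mean index of a periodic orbit. As a result, the lifting criterion becomes an explicit list outside one range of parameters, which is empty in codimension $\le4$ and for weights $\le 2$. For holomorphic Dirac structures we obtain an explicit list in all cases.
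\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a twisted Dirac structure on a manifold $M$, and let $N\subseteq M$ be a connected, closed, embedded submanifold of codimension $n>1$. One says that $L$ \emph{lifts} to a blowup of $M$ along $N$ if $L|_{M\setminus N}$ extends smoothly across the exceptional divisor. For the ordinary real projective blowup this property is understood.

\begin{nntheorem}[M\u{a}rcu\c{t}--Sch\"u\ss ler--Zambon \cite{MSZ}]
$L$ lifts exactly in the following cases: $N$ is a transversal; $N$ is invariant and each conormal Lie algebra is abelian or the diagonal semi-direct product $\R\ltimes\R^{n-1}$; $N$ is invariant and each conormal Lie algebra is $\mathfrak{so}(3)$.
\end{nntheorem}

The introduction of \cite{MSZ} asks whether \emph{weighted} blowups are more flexible. This is the question studied here.

A weighting $\mathcal W$ along $N$ assigns positive integer weights $w_1,\dots,w_n$ to the normal coordinates. It determines a weighted normal bundle $\nu\to N$, with fibres $\nu_q\cong\R^n$ and Euler vector field $E=\sum w_iy_i\partial_{y_i}$, and a weighted blowup
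\[p\colon \blup(M,N)\to M.\]
Throughout, we write
\[g=\gcd(w_1,\dots,w_n),\qquad w=\max_i w_i,\qquad |w|=w_1+\dots+w_n.\]

We call the weighting \emph{invariant} if the vector fields in $\pr_{TM}\Gamma(L)$ preserve it. In that case $L$ determines a bivector field modulo terms of non-negative weighted degree. Rescaling it by the weighted dilations gives the \emph{polar part}
\[P_t=t^{-k}\sigma+t^{-k+1}\pi^{(-k+1)}+\dots+t^{-1}\pi^{(-1)}.\]
Here $0\le k\le w$ is the \emph{pole order}, and the \emph{leading term} $\sigma$ restricts to a polynomial Poisson structure $\sigma_q$ on each fibre $\nu_q$. If $k=0$ we put $\sigma=0$. The \emph{height} of $L$ at $y\in\nu\setminus N$ is the order of the pole at $t=0$ of the pair
\[\big(E\wedge\exp P_t,\ t\exp P_t\big)(y).\]
Precise definitions are in Section \ref{sec:dirac}. Finally, for $m\ge1$ let $\varsigma_m$ be the Poisson structure on $\R^3$ given by
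\begin{equation}\label{eq:model}
\{y,z\}=x,\qquad \{z,x\}=y,\qquad \{x,y\}=z^{2m-1}.
\end{equation}
It is homogeneous of degree $-k$ when $x,y,z$ have weights $mk,mk,k$.

\begin{maintheorem}
Let $L$ be a twisted Dirac structure on $M$, and fix any weighting along a connected, closed, embedded submanifold $N$ of codimension $n>1$.
\begin{enumerate}[I.]
\item $L$ lifts to $\blup(M,N)$ if and only if
\begin{enumerate}[(1)]
\item $N$ is a transversal, or
\item the weighting is invariant and $L$ has constant height.
\end{enumerate}
The map $p$ is backward Dirac in case (1) and forward Dirac in case (2).
\item For an invariant weighting, the height is constant in each of the following cases.
\begin{enumerate}[(a)]
\item $k\le1$ and $E\wedge\sigma=0$.
\item $n=3$, the weights are $(mk,mk,k)$ for some $m\ge 1$, and each $\sigma_q$ equals $\varsigma_m$ in suitable homogeneous coordinates.
\end{enumerate}
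There are no other cases, except possibly when
\begin{equation}\label{eq:exception}
2g\le k<w\qquad\text{and}\qquad \rank\sigma\le n-3\ \text{ everywhere}.
\end{equation}
\end{enumerate}
\end{maintheorem}

If all weights are $1$, then $\sigma$ is the fibrewise linear Poisson structure of the conormal Lie algebras, \eqref{eq:exception} cannot hold, and we recover the theorem of \cite{MSZ}.

\begin{nnremark}
Condition \eqref{eq:exception} forces $n\ge5$ and $w\ge3g$. So the list in II is complete for all weights in codimension $\le4$, and in all codimensions for weights in $\{1,2\}$. It is also complete, for all weights and codimensions, when the polar part has a single term; this covers weighted homogeneous Poisson structures. We know no further example in the range \eqref{eq:exception}, but we have not been able to exclude one. Part I holds in that range too.
\end{nnremark}

\begin{nnexample}
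For $m\ge2$ the isotropy Lie algebra of $\varsigma_m$ at the origin is $\mathfrak{e}(2)$, so $\varsigma_m$ does not lift to the ordinary blowup of the origin. It does lift to the blowup with weights $(m,m,1)$, as does every Poisson structure with leading term $\varsigma_m$. The lift is not Poisson. Thus the question of \cite{MSZ} has an affirmative answer.
\end{nnexample}

In the holomorphic category no exception is needed.

\begin{nntheorem}[\ref{thm:hol}]
A holomorphic twisted Dirac structure lifts to the weighted blowup of a connected submanifold $N$ of codimension $>1$ if and only if $N$ is a transversal, or the weighting is invariant and satisfies (a).
\end{nntheorem}

\noindent{\bf Outline of the paper and intermediate results.}
Sections \ref{sec:blowups} and \ref{sec:dirac} contain the definitions and local tools. Section \ref{sec:dichotomy} proves that a lift forces the centre to be a transversal or the weighting to be invariant (Theorem \ref{thm:dichotomy}). The idea is that the modular vector field prevents the singular directions of $L$ from becoming radial, whereas every non-constant polynomial curve becomes radial at infinity. Section \ref{sec:invariant} treats invariant weightings (Theorems \ref{thm:criterion} and \ref{thm:list}). These three theorems give the Main Theorem.

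Part II rests on the following result, proved in Section \ref{sec:classification}. A homogeneous Poisson structure $\sigma$ on weighted $\R^n$ has \emph{height} $r$ at $y\neq0$ if $E\wedge\sigma^r\ne0$ and $E\wedge\sigma^{r+1}=0$ at $y$.

\begin{nntheorem}[\ref{thm:classification}]
A homogeneous Poisson structure of negative degree which vanishes at the origin and has constant height $r\ge1$ is isomorphic to some $\varsigma_m$.
\end{nntheorem}

The linear case is proved in \cite{MSZ} with the structure theory of Lie algebras, which does not apply to polynomial brackets. We instead translate $\sigma$ along an axis of largest weight and construct a periodic orbit that is Hamiltonian for all translates. Its mean index is non-zero by a theorem of Ginzburg. On the other hand, this index must vanish if the complement of the axis is simply connected. Hence $n=3$.

Section \ref{sec:hol} treats the holomorphic case.

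\bigskip
\noindent{\bf Relation to the literature.}
The closest work is \cite{MSZ}, from which we take the method of studying the vanishing order of a pulled back spinor, and the notion of height in the linear case. Polishchuk \cite{Pol} determined when a Poisson structure lifts to a \emph{Poisson} structure on an ordinary blowup. Lapointe, Matviichuk, Pym and Zupancic \cite{LMPZ} extended his criterion to weighted blowups in the algebraic and complex analytic categories. Case (a) corresponds to their criterion. Lifts that are only Dirac, such as those in (1) and (b), are not covered by it. The complexification of $\varsigma_m$ is the Jacobian structure of the Du Val singularity $A_{2m-1}$, one of the singularities that their weighted blowups cannot remove.

Weightings are due to Melrose and to Loizides and Meinrenken; see \cite{LM,Mei}. The bivector field attached to a Lagrangian complement appears in \cite{ABM}. Section \ref{sec:classification} adapts the argument shift method of Mishchenko and Fomenko \cite{MF} and the Lenard--Magri recursion \cite{Mag}, and uses Ginzburg's theorem \cite{Gin}. Singularities of integrable systems are related to Maslov indices in \cite{FR} and to rank drops of Poisson pencils in \cite{BI}. The argument in Section \ref{sec:hol} is a form of Bott's vanishing argument \cite{Bott}.

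\section{Weighted blowups}\label{sec:blowups}

We recall the constructions of \cite{LM,Mei} in coordinates. A weighted chart has coordinates $x_i$, where $x_1,\dots,x_n$ define $N$ and have weights $w_1,\dots,w_n$, and the others have weight $0$. The weighting is the filtration of $C^\infty(M)$ by the ideals generated by the monomials of weight $\ge j$. Put $\kappa_t(y)=(t^{w_i}y_i)_i$.

For a tensor field $T$ on the chart there is a Laurent expansion
\[T_t:=\kappa_t^*T\sim\sum_j t^j\,T^{(j)}.\]
The component $T^{(j)}$ is homogeneous of degree $j$ and polynomial in $y_1,\dots,y_n$. It vanishes unless $g$ divides $j$. We say that $T$ has \emph{order} $\ge j$ if $t^{-j}T_t$ is smooth at $t=0$. This does not depend on the weighted chart, and $T^{(j)}$ is then a well-defined tensor field on $\nu$. The vector fields of order $\ge0$ are those preserving the weighting. They are tangent to $N$.

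\subsubsection*{Charts for the blowup}

The weighted deformation space $\delta$ has local coordinates $(y,t)$ and a map
\[\kappa\colon\delta\to M,\qquad \kappa(y,t)=\kappa_t(y).\]
It contains $\nu$ as the hypersurface $\{t=0\}$. Let $\delta^\circ$ be the complement of $\{y_1=\dots=y_n=0\}$. The blowup $\blup(M,N)$ is the quotient of $\delta^\circ$ by the action $(y,t)\mapsto(\kappa_sy,t/s)$ of $\R^\times$, and $p$ is induced by $\kappa$. It is an orbifold whose charts are the slices $\{y_i=\pm1\}$, $i\le n$, and smoothness of a lift is understood in these charts.

The set $\{\pm y_i>0\}$ is the product of such a slice with $\R_{>0}$, and $\kappa$ is constant on the second factor. Hence $L$ lifts if and only if the pullback $\kappa^!L$, defined for $t\ne0$, extends to a twisted Dirac structure $\tilde L$ on $\delta^\circ$. All our proofs also apply, without change, to the spherical blowup $(\delta^\circ\cap\{t\ge0\})/\R_{>0}$, which is a manifold with boundary.

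For $t\neq0$, the kernel of $T\kappa$ is spanned by $t\partial_t-E$. For a vector field $X$ on $M$, the vector field $X_t$ on $\delta$ is $\kappa$-related to $X$. For a differential form $\phi$,
\begin{equation}\label{eq:pullback}
\kappa^*\phi=\phi_t+\frac{\D t}{t}\wedge\iota_E\phi_t .
\end{equation}

\subsubsection*{Polynomial curves}

Consider $\R^n$ with positive weights. Call a subset $\mathcal C\subseteq T(\R^n\setminus\{0\})$ \emph{non-radial} if it is preserved by the dilations $\kappa_t$, $t>0$, and by fibrewise scalar multiplication, and if its closure contains no vector $E(y)$ with $y\ne0$.

\begin{lemma}\label{lem:curve}
Let $\mathcal C$ be non-radial.
\begin{enumerate}
\item A polynomial curve $c$ whose velocity lies in $\mathcal C$ whenever $c(s)\neq0$ is constant.
\item A homogeneous vector field of negative degree with values in $\mathcal C$ away from the origin is zero.
\end{enumerate}
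\end{lemma}

\begin{proof}
If $c$ is not constant, then $a=\max_i(\deg c_i)/w_i$ is positive. As $s\to+\infty$,
\[\kappa_{s^{-a}}\big(c(s)\big)\to y\ne0,\qquad \kappa_{s^{-a}}\big(s\,c'(s)\big)\to aE(y).\]
So $E(y)$ lies in the closure of $\mathcal C$, a contradiction. The $i$-th component of a homogeneous vector field of negative degree depends only on variables of weight $<w_i$. Its integral curves are therefore polynomial, and the second part follows.
\end{proof}

\section{Dirac structures}\label{sec:dirac}

\subsection{Spinors}

We use the conventions of \cite[\S3]{MSZ}. In particular, a local pure spinor $\phi$ of $L$ is a nowhere vanishing form with $L=\{(X,\alpha):\iota_X\phi+\alpha\wedge\phi=0\}$, and $\iota_{X\wedge Y}=\iota_Y\iota_X$. The submanifold $N$ is a \emph{transversal} if $T_qN+\pr_{TM}L_q=T_qM$ for all $q\in N$. We need three known facts.
\begin{enumerate}[(S1)]
\item A Dirac structure on a dense open subset, twisted by a globally defined closed $3$-form, extends smoothly if and only if its spinor line does \cite[\S3.2]{MSZ}.
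\item A map $f$ is transverse to $L$ at a point if and only if $f^*\phi\neq0$ there. If this holds everywhere, then $f^!L$ is a smooth twisted Dirac structure with spinor $f^*\phi$ \cite[\S4]{MSZ}.
\item A pure spinor $\psi$ of an untwisted Dirac structure locally satisfies $\D\psi=\iota_Y\psi+\theta\wedge\psi$ for a smooth vector field $Y$ and a smooth $1$-form $\theta$ \cite[Theorem 2.9]{Gua}.
\end{enumerate}

Let $\pi$ be Poisson and let $\lambda$ be the coordinate volume form. The graph of $\pi$ has the spinor $\phi=e^{\iota_\pi}\lambda$. The \emph{modular vector field} $V$, defined by $\iota_V\lambda=\D\iota_\pi\lambda$, preserves $\pi$. Since $[\pi,\pi]=0$, the operator $[\D,\iota_\pi]$ commutes with $\iota_\pi$, and therefore
\begin{equation}\label{eq:modular}
\D\phi=\iota_V\phi .
\end{equation}

\subsection{Invariant weightings and the height}

\begin{definition}
A weighting is \emph{invariant} for $L$ if $X$ has order $\ge0$ for every local section $(X,\alpha)$ of $L$.
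\end{definition}

When all weights are $1$, this says that $N$ is an invariant submanifold.

Choose a Lagrangian complement $C$ of $L$ in $TM\oplus T^*M$, and let $\pr_L$ be the projection onto $L$ along $C$. Since $L$, $C$ and $T^*M$ are isotropic,
\[\pi^\sharp\xi=\pr_{TM}\pr_L(0,\xi)\]
defines a bivector field $\pi$. If $L$ is the graph of a bivector field and $C=TM$, then $\pi$ is that bivector field.

\begin{lemma}\label{lem:polar}
Suppose that the weighting is invariant. Then $\pi$ has order $\ge-w$. The components $\pi^{(j)}$ with $j<0$ are independent of $C$, are tangent to the fibres $\nu_q$, and vanish along $N$.
\end{lemma}

\begin{proof}
Two Lagrangian complements differ by a section $\varepsilon$ of $\wedge^2L$. The two bivector fields differ by $\pm(\wedge^2\pr_{TM})\varepsilon$, which has order $\ge0$.

Each $\pi^\sharp\D x_i$ has order $\ge0$. So $\pi^{ij}=\pi(\D x_i,\D x_j)$ has order $\ge\max(w_i,w_j)$, and $\pi^{ij}\partial_i\wedge\partial_j$ has order $\ge-\min(w_i,w_j)$. The other claims follow.
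\end{proof}

\begin{definition}
For an invariant weighting, the \emph{pole order} is the least $k\ge0$ such that $\pi$ has order $\ge-k$. The \emph{leading term} is $\sigma=\pi^{(-k)}$ if $k>0$, and $\sigma=0$ otherwise. In a weighted chart, the \emph{polar part} is $P_t=\sum_{j<0}t^j\pi^{(j)}$. The \emph{height} $h(y)\ge0$ of $L$ at $y\in\nu\setminus N$ is the least integer $h$ such that
\[t^hE\wedge\exp P_t\qquad\text{and}\qquad t^{h+1}\exp P_t,\]
evaluated at $y$, are regular at $t=0$. Exponentials are taken in the exterior algebra.
\end{definition}

The function $h$ may depend on the chart. Theorem \ref{thm:criterion} shows that its constancy does not.

\subsection{Local reduction to Poisson structures}\label{sec:model}

Consider the following two operations: a gauge transformation by a $2$-form, and the product with $(\R,T\R)$, where the new coordinate has weight $0$. The first multiplies the spinor by the exponential of a $2$-form, and the second does not change it. So neither affects liftability or the vanishing order of $\kappa^*\phi$. They also preserve transversality and invariance. They preserve $\pi$ as well, if we transform $C$ by the same $2$-form, respectively replace it by $C\times T^*\R$.

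Near $q\in N$ these operations turn $L$ into the graph of a Poisson structure. Indeed, we first remove the twist, then make $\dim\pr_{TM}L_q$ even, and then add a constant $2$-form to make the presymplectic form on $\pr_{TM}L_q$ nondegenerate. We call the result a \emph{Poisson model}, and there we use $C=TM$ and $\phi=e^{\iota_\pi}\lambda$. For an invariant weighting, the lowest degree part of $[\pi,\pi]=0$ shows that each $\sigma_q$ is Poisson.

The next lemma follows the argument of \cite[\S5.1]{MSZ}.

\begin{lemma}\label{lem:order}
For $y\in\nu\setminus N$, let $o(y)$ be the vanishing order at $t=0$ of $t\mapsto(\kappa^*\phi)(y,t)$, computed in a weighted chart. Then $L$ lifts if and only if $o$ is a constant $\ell$. In that case $\psi=t^{-\ell}\kappa^*\phi$ is a spinor of $\tilde L$.
\end{lemma}

\begin{proof}
Work in a Poisson model. By \eqref{eq:pullback}, the coefficient of $\lambda$ in $\kappa^*\phi$ is $t^{|w|}$, so $o$ is finite. If $o=\ell$, then $t^{-\ell}\kappa^*\phi$ is smooth and nowhere zero, and (S1) applies.

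Conversely, let $\psi'$ be a local spinor of $\tilde L$. Then $\kappa^*\phi=f\psi'$ with $f$ smooth, so $ff'=t^{|w|}$ for a coefficient $f'$ of $\psi'$. The vanishing orders in $t$ of $f$ and $f'$ are upper semicontinuous in $y$ and have constant sum. Hence they are locally constant, and locally $f$ is a power of $t$ times a unit. The exponent is independent of the chart, and $\nu\setminus N$ is connected because $n>1$.
\end{proof}

\section{The transverse and invariant dichotomy}\label{sec:dichotomy}

\begin{theorem}\label{thm:dichotomy}
If $N$ is a transversal, then $L$ lifts and $p$ is backward Dirac. If $L$ lifts and $N$ is not a transversal, then the weighting is invariant and $p$ is forward Dirac.
\end{theorem}

The main step is the following proposition. Its last two parts are needed in later sections.

\begin{proposition}\label{prop:modular}
Suppose that $L$ lifts and that $N$ is not a transversal.
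\begin{enumerate}
\item The weighting is invariant.
\item If $k\ge2$, then near each point of $\nu_q\setminus\{0\}$ there is a $1$-form $\theta$ with $\theta(E)=1$ and $\sigma_q^\sharp\theta=0$. In particular, $\im\sigma_q^\sharp$ is non-radial.
\item The form $\iota_{\partial_t}\psi$ is nowhere zero along $\nu\setminus N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\ell>0$. Choose $q\in N$ such that $Q=T_qM/(T_qN+\pr_{TM}L_q)$ is non-zero. For $y\in\nu_q$, the image of $T_{(y,0)}\kappa$ is $T_qN+\R y'$, where $y'$ is the weight one component of $y$. If $\ell=0$, then by (S2) the vector $y'$ spans $Q$ for every $y\ne0$. Then $y\mapsto[y']$ is an injective linear map from $\R^n$ to a line, which contradicts $n>1$.

Now work in a Poisson model. Near any point of $\nu\setminus N$, write $\D\psi=\iota_Y\psi+\theta\wedge\psi$ as in (S3). For $t\neq0$, equation \eqref{eq:modular} also gives $\D\psi=\iota_{V_t}\psi-\ell\,t^{-1}\D t\wedge\psi$. Therefore
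\[\mu=\big(V_t-Y,\ -\ell\,t^{-1}\D t-\theta\big)\]
is a section of $\tilde L$ for $t\ne0$. So are $(t\partial_t-E,0)$ and $(X_t,\kappa^*\alpha)$, for any section $(X,\alpha)$ of $L$. Pairing $\mu$ with these two sections and with itself gives
\begin{align}
\theta(E)&=\ell+t\,\theta(\partial_t),\label{eq:p1}\\
\theta(X_t)&=\kappa^*\big(\alpha(V)\big)-(\kappa^*\alpha)(Y),\label{eq:p2}\\
\theta(V_t)&=\theta(Y)+\ell\,t^{-1}\D t(Y).\label{eq:p3}
\end{align}

Suppose that $X$ has order $\ge-j$ with $j\ge1$. The right side of \eqref{eq:p2} is smooth, so $\theta(X^{(-j)})=0$ at $t=0$. Since $\theta(E)=\ell\ne0$ there, the multiples of $X^{(-j)}$ form a non-radial set on each fibre. (A vector field of negative degree is tangent to the fibres.) By Lemma \ref{lem:curve}, $X^{(-j)}=0$. Thus $X$ has order $\ge0$, which proves part 1. The same argument, applied to \eqref{eq:p3}, shows that $V$ has order $\ge-1$.

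Take $(X,\alpha)=(\pi^\sharp\D x_i,\D x_i)$ in \eqref{eq:p2}. The right side is $O(t^{w_i-1})$, and the left side is $t^{w_i-k}\big(\theta(\sigma^\sharp\D y_i)+O(t)\big)$. For $k\ge2$ this gives $\theta(\sigma^\sharp\D y_i)=0$ at $t=0$. So $\theta/\ell$ satisfies part 2.

Finally, write $\psi=\psi_0+\D t\wedge\psi_1$ along $t=0$, with $\psi_0,\psi_1$ free of $\D t$. The section $t\mu$ extends to $t=0$, where it equals $(V^{(-1)},-\ell\,\D t)$. It annihilates $\psi$, so $\ell\psi_0=-\iota_{V^{(-1)}}\psi_1$. As $\psi$ is nowhere zero, neither is $\psi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The image of $Tp$ at a point over $q\in N$ contains $T_qN$. So if $N$ is a transversal, $p$ is transverse to $L$, and (S2) gives the first assertion.

In the second case the weighting is invariant by Proposition \ref{prop:modular}. For each section $(X,\alpha)$ of $L$, the section $(X_t,\kappa^*\alpha)$ is then smooth, and it lies in $\tilde L$ by continuity. Hence the forward image of $\tilde L$ under $\kappa$ contains $L$ at every point. Both are Lagrangian, so they agree. Since $\tilde L$ is the pullback of the lift under a surjective submersion, $p$ is forward Dirac.
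\end{proof}

\section{Blowup of invariant weightings}\label{sec:invariant}

In this section the weighting is invariant. In particular, $N$ is not a transversal.

\subsection{The constant height criterion}

\begin{theorem}\label{thm:criterion}
$L$ lifts if and only if its height is a constant $h$. In that case $\ell=|w|-1-h$, and $E\wedge\exp P_t$ has a pole of order exactly $h$ at every point of $\nu\setminus N$.
\end{theorem}

\begin{proof}
In a Poisson model, \eqref{eq:pullback} reads
\begin{equation}\label{eq:spinor}
\kappa^*\phi=t^{|w|-1}\big(t\,\iota_{\exp\pi_t}\lambda+\D t\wedge\iota_{E\wedge\exp\pi_t}\lambda\big).
\end{equation}
We have $\exp\pi_t=\exp P_t\wedge\exp(\pi_t-P_t)$, and the last factor is smooth and invertible at $t=0$. Hence $o(y)=|w|-1-h(y)$, and Lemma \ref{lem:order} gives the criterion. The last assertion is part 3 of Proposition \ref{prop:modular}.
\end{proof}

The top degree part of \eqref{eq:spinor} vanishes to order exactly $|w|-1$. So the lift of a Poisson structure is again Poisson if and only if $h=0$.

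\subsection{The structures of constant height}

\begin{theorem}\label{thm:list}
The height is identically $0$ if and only if condition (a) of the Main Theorem holds. Condition (b) implies that the height is identically $k$. Conversely, suppose that the height is a constant $h>0$. Then (b) holds under any one of the following assumptions:
\begin{enumerate}[(i)]
\item $\rank\sigma\ge n-2$ at some point;
\item $P_t=t^{-k}\sigma$ on some fibre in some weighted chart, as is the case when $k=g$;
\item $k=w$.
\end{enumerate}
\end{theorem}

If $h>0$, then $k$ is a positive multiple of $g$ and $k\le w$. So one of (i)--(iii) holds unless \eqref{eq:exception} does. The proof uses Theorem \ref{thm:classification}, whose proof is independent of this section.

\begin{proof}
If the height vanishes, then $tP_t$ and $E\wedge P_t$ are regular, which is (a). Conversely, $E\wedge\sigma=0$ implies $\sigma^2=0$, so (a) gives height $0$. In case (b) we have $\exp P_t=1+P_t$, and $E\wedge\sigma$ has no zeros on $\nu\setminus N$. So the height is $k$.

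Now let the height be a constant $h>0$. Then $L$ lifts, and $h$ is the pole order of $E\wedge\exp P_t$ at every point. If $k=1$, this says that every $\sigma_q$ has constant height $h$, and Theorem \ref{thm:classification} gives (b). So let $k\ge2$. By Proposition \ref{prop:modular}, each $\im\sigma_q^\sharp$ is non-radial.

\emph{Case (i).} Put $r=\lfloor(n-1)/2\rfloor$. The pole order of $E\wedge\exp P_t$ is at most $kr$, with equality exactly where $E\wedge\sigma^r\ne0$. In particular $r\ge1$. Since $E\notin\im\sigma^\sharp$, equality holds at a point where $\rank\sigma\ge n-2$. Hence it holds everywhere, every $\sigma_q$ has constant height $r$, and Theorem \ref{thm:classification} gives (b).

\emph{Case (ii).} On the given fibre, $\sigma_q$ has constant height $h/k>0$. Theorem \ref{thm:classification} gives $n=3$, and we are in case (i).

\emph{Case (iii).} If all weights equal $k$, we are in case (ii). Suppose that some weight $w_i$, $i\le n$, is smaller than $k$. We derive a contradiction. Work in a Poisson model, on a fibre with $\sigma_q\ne0$.

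By Lemma \ref{lem:curve}, the coordinates of weight $<k$ are Casimirs of $\sigma_q$. The homogeneous polynomials of degree $k$ form a finite-dimensional Lie algebra $\mathfrak a$, which contains all the other coordinates. If $f\in\mathfrak a$ is $\mathrm{ad}$-nilpotent, its Hamiltonian flow has polynomial orbits, so $f$ is a Casimir by Lemma \ref{lem:curve}. Thus the nilradical of $\mathfrak a$ is central, and $\mathfrak a$ is the sum of its centre and a semisimple ideal $\mathfrak s\ne0$. After a homogeneous change of coordinates,
\[\nu_q=\mathfrak s^*\times\R^j,\qquad j\ge1,\]
and $\sigma_q$ is the linear Poisson structure of $\mathfrak s$.

Grade polynomial multivector fields on $\nu_q$ by their number of $\mathfrak s^*$-directions. Then $[\sigma_q,\cdot\,]$ raises the grade by one. It is the Chevalley--Eilenberg differential of $\mathfrak s$ with coefficients in $\R[y]\otimes\wedge^\bullet\R^j$, a sum of finite-dimensional modules.

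We claim that in a suitable weighted chart all $\pi^{(a)}$ with $-k<a<0$ have grade $0$ on $\nu_q$. Suppose this holds below degree $a$. The Jacobi identity gives
\[2[\sigma,\pi^{(a)}]=-\sum_{\substack{b+c=a-k\\-k<b,c<a}}[\pi^{(b)},\pi^{(c)}].\]
All terms are tangent to the fibres, and on $\nu_q$ the right side has grade $0$. So the parts of $\pi^{(a)}$ of grades $1$ and $2$ are cocycles. By Whitehead's lemmas their sum is $[\sigma_q,Y]$, for a homogeneous vector field $Y$ of degree $a+k>0$. The weighted coordinate change $y\mapsto y\pm Y(y)$ removes this sum and does not affect lower degrees. The claim follows by induction.

Write $P_t=t^{-k}\sigma_q+P_t'$, and let $E'$ be the Euler vector field of $\R^j$. At a point $(0,c)$ with $c\ne0$, we have $E\wedge\exp P_t=E'\wedge\exp P'_t$, with a pole of order $h$. So $E'\wedge\exp P'_t$ has a pole of order $\ge h$ at nearby points $(\xi,c)$. For $\xi\neq0$, the grade $2$ part of $E\wedge\exp P_t$ is
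\[t^{-k}\sigma_q\wedge E'\wedge\exp P_t',\]
which has a pole of order $\ge h+k$. This is a contradiction.
\end{proof}

\section{Classification of homogeneous Poisson structures of constant height}\label{sec:classification}

\begin{theorem}\label{thm:classification}
Give $\R^n$ positive integer weights. Let $\sigma$ be a homogeneous Poisson structure of degree $-k<0$ with $\sigma(0)=0$. Suppose that, for some $r\ge1$,
\begin{equation}\label{eq:height}
E\wedge\sigma^r\ne0\ \text{ on }\R^n\setminus\{0\},\qquad E\wedge\sigma^{r+1}=0.
\end{equation}
Then $n=3$, $r=1$, the weights are $(mk,mk,k)$ for some $m\ge1$, and $\sigma=\varsigma_m$ in suitable homogeneous coordinates.
\end{theorem}

\subsection{Removing the radial part}

\begin{lemma}\label{lem:tau}
Let $\sigma$ be as in the theorem, but allow $r\ge0$. There is a homogeneous vector field $W$ of degree $-k$, preserving $\sigma$, such that
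\[\tau=\sigma-W\wedge E\]
has rank $2r$ and satisfies $E\wedge\tau^r\ne0$ at every point of $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
We have $E\wedge\tau^r=E\wedge\sigma^r$ for every $W$, so it suffices to achieve $\tau^{r+1}=0$. If $\sigma^{r+1}=0$, take $W=0$. Otherwise put $\phi_j=\iota_\sigma^j\lambda/j!$. The form $\phi_{r+1}$ is non-zero, homogeneous, and vanishes at the origin, so its degree $a$ is positive. Let $V$ be the modular vector field of $\sigma$. Since $\iota_E\phi_{r+1}=0$, equation \eqref{eq:modular} gives
\[a\,\phi_{r+1}=\iota_E\D\phi_{r+1}=\iota_E\iota_V\phi_r.\]
For $W=V/a$ this says $\sigma^{r+1}=(r+1)W\wedge E\wedge\sigma^r$, that is, $\tau^{r+1}=0$.
\end{proof}

In particular, height $0$ means $\sigma=W\wedge E$. When all weights and $k$ equal $1$, this describes the abelian Lie algebra and $\R\ltimes\R^{n-1}$. From now on $r\ge1$. By \eqref{eq:height}, the closed set
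\[\mathcal C=\{(y,v): y\ne0,\ \sigma^{r+1}(y)=0,\ v\wedge\sigma^r(y)=0\}\]
is non-radial.

\subsection{Shifting the argument}

Let $e$ be the unit vector on a coordinate axis of the largest weight $w$. The coefficients of $\sigma$ and $\tau$ have degree $<2w$, and those of $W$ have degree $<w$. Therefore
\[\sigma(y+se)=\sigma(y)+s\Lambda(y),\qquad \tau(y+se)=\tau(y)+s\Lambda'(y),\qquad W(y+se)=W(y),\]
where $\Lambda,\Lambda'$ are homogeneous of degree $-k-w$. Each $\sigma+s\Lambda$ is a translate of $\sigma$, hence Poisson. So $\Lambda$ is Poisson too.

The bivector field $\Lambda'$ has rank $2r$ on all of $\R^n$. Indeed, $\tau^{r+1}=0$ implies $(\Lambda')^{r+1}=0$. Moreover $\Lambda'(0)=\tau(e)$ has rank $2r$, and the rank of $\Lambda'$ is invariant under dilations.

Let $Z$ be the zero set of $W$. It is invariant under dilations and under translations along $e$. At points of $Z$ we have $\sigma=\tau$ and $\Lambda=\Lambda'$. Let $U$ be the symplectic leaf of $\Lambda$ through the origin.

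\begin{lemma}\label{lem:Z}
For every $s\in\R$, the set $Z$ is a union of symplectic leaves of $\sigma+s\Lambda$. It contains $\R e$ and $U$.
\end{lemma}

\begin{proof}
The flow of $W$ preserves $\sigma$ and $W\wedge E$, hence $\tau$. The origin is the only zero of $\tau$, so $W(0)=0$ and $\R e\subseteq Z$.

Let $y\in Z\setminus\{0\}$, and let $S$ be the leaf of $\sigma$ through $y$. It has dimension $2r$. The flow of $W$ is Poisson and fixes $y$, so it preserves $S$. Its orbits in $S$ are polynomial curves with velocity in $\mathcal C$, hence constant by Lemma \ref{lem:curve}. Thus $S\subseteq Z$. This proves the first claim for $s=0$, and translation gives it for all $s$.

The closed set $Z$ is therefore preserved by the Hamiltonian flows of $\Lambda+s^{-1}\sigma$. Letting $s\to\infty$, it is preserved by those of $\Lambda$. Since $0\in Z$, we get $U\subseteq Z$.
\end{proof}

In particular, $T_0U=\im\sigma^\sharp(e)$ has dimension $2r$ and does not contain $E(e)=we$.

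\begin{lemma}\label{lem:hamiltonians}
There are finitely many homogeneous polynomials $H_a$ of positive degree with the following properties.
\begin{enumerate}
\item Their only common zero in $\R^n$ is the origin.
\item $\Lambda(\D H_a,\D H_b)=0$ on $Z$.
\item For every $s\in\R$, the vector field $\Lambda^\sharp\D H_a$ agrees on $Z$ with a Hamiltonian vector field of $\sigma+s\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Weinstein's splitting theorem \cite{Wei} to $\sigma$ at $e$, in the real analytic category. The transverse coordinates are analytic functions $f^1,\dots,f^{n-2r}$ near $e$. Their common zero set is a neighbourhood of $e$ in its leaf, and $\sigma^\sharp\D f^i=0$ wherever $\sigma$ has rank $2r$. Expand
\[f^i(e+y)=\sum_{j\ge1}f^i_j(y)\]
into homogeneous polynomials of degree $j$, and put $f^i_j=0$ for $j\le0$.

For $y\in Z$ and small $t$, the point $e+\kappa_ty$ lies in $Z$, so $\sigma^\sharp\D f^i$ vanishes there. Comparing powers of $t$ gives
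\begin{equation}\label{eq:lenard}
\Lambda^\sharp\D f^i_j=-\sigma^\sharp\D f^i_{j-w}\qquad\text{on }Z,\text{ for all }j\in\mathbb Z.
\end{equation}
Applying this twice, we find on $Z$ that
\[\Lambda(\D f^i_j,\D f^{i'}_{j'})=-\sigma(\D f^i_{j-w},\D f^{i'}_{j'})=\Lambda(\D f^i_{j-w},\D f^{i'}_{j'+w}).\]
After finitely many such steps the first entry is zero. So all the $f^i_j$ have property 2. They have property 3 because \eqref{eq:lenard} gives, by telescoping,
\[\Lambda^\sharp\D f^i_j=-(\sigma+s\Lambda)^\sharp\,\D\Big(\sum_{l\ge1}s^{l-1}f^i_{j-lw}\Big)\qquad\text{on }Z.\]

Suppose that all $f^i_j$ vanish at $y$. The polynomial curve $c(t)=e+\kappa_ty$ then lies in the leaf through $e$ for small $t$. So the polynomial identities $\sigma^{r+1}(c)=0$ and $c'\wedge\sigma^r(c)=0$ hold for all $t$. By Lemma \ref{lem:curve}, $c$ is constant, that is, $y=0$. By Hilbert's basis theorem, finitely many of the $f^i_j$ already have property 1.
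\end{proof}

\subsection{A periodic orbit and its mean index}

We recall the mean index $\Delta$ of a path in $\mathrm{Sp}(2r,\R)$ starting at the identity \cite{SZ}. It is a real number which depends continuously on the path. It is invariant under homotopies with fixed ends and under symplectic conjugation, and it changes sign under anti-symplectic conjugation. Up to sign, $e^{i\pi\Delta}$ is a product of some of the eigenvalues of the endpoint. This has the following consequence.
\begin{itemize}
\item[$(*)$] In a continuous one-parameter family of paths whose endpoints have all their eigenvalues in one fixed finite set, $\Delta$ is constant.
\end{itemize}
The mean index of a periodic Hamiltonian orbit in $\R^{2r}$ is that of the linearised flow along it. We use the following special case of Ginzburg's Maslov class rigidity theorem for stable displaceable coisotropic submanifolds.

\begin{theorem}[Ginzburg \cite{Gin}]\label{thm:ginzburg}
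Let $\Sigma$ be a compact connected component of a regular level of a function $F$ on an open subset of the standard symplectic space $\R^{2r}$. If $\Sigma$ is of contact type, then the Hamiltonian flow of $F$ has a periodic orbit on $\Sigma$ with non-zero mean index.
\end{theorem}

\begin{lemma}\label{lem:orbit}
There is a linear combination $H$ of the $H_a$ whose Hamiltonian flow on $U$ has a periodic orbit $\gamma$, contained in a Darboux ball and disjoint from $\R e$, with non-zero mean index.
\end{lemma}

\begin{proof}
Choose positive integers $m_a$ such that $F=\sum_aH_a^{2m_a}$ is homogeneous. Both $F$ and $E(F)$ are positive away from the origin. The dilations $\kappa_t$, $t>0$, preserve $U$ and multiply its symplectic form by $t^{w+k}$. So $E/(w+k)$ is a Liouville vector field on $U$.

Since $e\notin T_0U$, there is a closed Darboux ball $B\subseteq U$ around $0$ with $B\cap\R e=\{0\}$. For $0<\epsilon<\min_{\partial B}F$, the set $B\cap\{F=\epsilon\}$ is a non-empty closed hypersurface transverse to $E$. It is therefore of contact type. Theorem \ref{thm:ginzburg} gives an orbit $\gamma$ of $F$ on it, of period $T$ say, with non-zero mean index.

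The $H_a$ commute on $U$, so they are constant along $\gamma$. Regard $F$ as a polynomial in the $H_a$ and put
\[H=\sum_a\frac{\partial F}{\partial H_a}(\gamma)\,H_a,\qquad G=F-H.\]
Then $\D G=0$ along $\gamma$, so $\gamma$ is a $T$-periodic orbit of $H+uG$ for every $u\in[0,1]$. The linearisation at $\gamma(0)$ of the Hamiltonian vector field of $G$ is
\[R=\sum_{a,b}\frac{\partial^2F}{\partial H_a\partial H_b}(\gamma)\ (\Lambda^\sharp\D H_a)\otimes\D H_b,\]
and $R^2=0$ because the $H_a$ commute. The flows of $H$ and $G$ commute. So the linearised time $T$ map of $H+uG$ is that of $H$, multiplied by the commuting unipotent map $1+uTR$. By $(*)$, the mean index of $\gamma$ is the same for $H$ as for $F$.
\end{proof}

\begin{proposition}\label{prop:three}
We have $n=3$ and $r=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:height}, $n\ge2r+1$. So it suffices to rule out $n\ge4$. In that case $\R^n\setminus\R e$ is simply connected, and $\gamma$ extends to a map $\mathbb D\to\R^n\setminus\R e$ of the disc.

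For $\vartheta\in[0,\pi]$ put
\[\tau_\vartheta=\sin\vartheta\ \tau+\cos\vartheta\ \Lambda'.\]
For $0<\vartheta<\pi$ this is a positive multiple of a translate of $\tau$ along $e$, and at the ends it is $\pm\Lambda'$. So it has rank $2r$ on $\R^n\setminus\R e$ for every $\vartheta$. The images $K_\vartheta=\im\tau_\vartheta^\sharp$, with the symplectic forms induced by $\tau_\vartheta$, form a symplectic vector bundle over $[0,\pi]\times(\R^n\setminus\R e)$. Trivialise its pullback to $[0,\pi]\times\mathbb D$.

Let $A_t\in \mathrm{GL}_n(\R)$, $0\le t\le T$, be the derivative at $\gamma(0)$ of the flow of $\Lambda^\sharp\D H$ on $\R^n$. By Lemmas \ref{lem:Z} and \ref{lem:hamiltonians}, this vector field restricts to a Hamiltonian vector field on the leaf of $\sigma+s\Lambda$ through $\gamma(0)$, for every $s$. So $A_t$ carries the value of $\sigma+s\Lambda$ at $\gamma(0)$ to its value at $\gamma(t)$. Since $\gamma$ lies in $Z$, the same is true for every $\tau_\vartheta$.

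Restricting $A_t$ to $K_\vartheta$ thus gives a continuous family of paths in $\mathrm{Sp}(2r,\R)$. Let $\Delta(\vartheta)$ be their mean indices. The eigenvalues of their endpoints are eigenvalues of the single matrix $A_T$. By $(*)$,
\[\Delta(\pi)=\Delta(0).\]
On the other hand, $K_\pi$ is the bundle $K_0$ with the opposite symplectic form, and symplectic trivialisations over a disc are unique up to homotopy. Hence $\Delta(\pi)=-\Delta(0)$, and so $\Delta(0)=0$.

But $K_0=\im(\Lambda')^\sharp$ is a symplectic vector bundle over the whole contractible space $\R^n$, and it restricts to $TU$ on $U$. So $\Delta(0)$ can equally be computed with a disc in the Darboux ball. It is then the mean index of Lemma \ref{lem:orbit}, which is non-zero. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classification}}

By Proposition \ref{prop:three}, $n=3$ and $r=1$. The $1$-form $\alpha=\iota_\sigma\lambda$ is homogeneous of degree $d=|w|-k$, and $\alpha(E)$ vanishes only at the origin. The Jacobi identity $\alpha\wedge\D\alpha=0$ says that the modular vector field $V$ lies in $\ker\alpha$, which is non-radial. By Lemma \ref{lem:curve}, $V=0$. So $\alpha$ is closed, and $\alpha=\D f$ for $f=\alpha(E)/d$.

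The polynomial $f$ has constant sign on $\R^3\setminus\{0\}$. Its restriction to each axis is therefore a non-zero monomial of even exponent, so $d=2m_iw_i$ with integers $m_i\ge1$. The inequality $d<|w|$ becomes
\[\frac1{m_1}+\frac1{m_2}+\frac1{m_3}>2.\]
Hence two of the $m_i$ equal $1$, say $m_1=m_2=1$. With $m=m_3$, we get $w_1=w_2=mw_3$ and $k=|w|-d=w_3$.

Call the coordinates $x,y,z$. Then $f$ is a definite quadratic form in $x,y,z^m$. Completing squares is a homogeneous coordinate change with constant Jacobian. It gives $f=\pm(x^2+y^2+cz^{2m})$ with $c>0$, and therefore
\[\{y,z\}=bx,\qquad\{z,x\}=by,\qquad\{x,y\}=bmc\,z^{2m-1}\]
for some $b\ne0$. Replacing $z$ by $z/b$ turns the first two coefficients into $1$ and makes the third positive. Rescaling $x$ and $y$ by a common factor then gives \eqref{eq:model}.\qed

\section{Holomorphic Dirac structures}\label{sec:hol}

Now let $M$ be a complex manifold, with a holomorphic weighting along a connected closed complex submanifold $N$ of codimension $n>1$. Let $L$ be a holomorphic Dirac structure, twisted by a closed holomorphic $3$-form. The blowup is the complex orbifold $\delta^\circ/\C^\times$.

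\begin{theorem}\label{thm:hol}
$L$ lifts to a holomorphic twisted Dirac structure on the weighted blowup if and only if $N$ is a transversal, or the weighting is invariant with $k\le1$ and $E\wedge\sigma=0$.
\end{theorem}

\begin{proof}
Sections \ref{sec:blowups}--\ref{sec:dichotomy}, Theorem \ref{thm:criterion}, the first assertion of Theorem \ref{thm:list} and Lemma \ref{lem:tau} hold over $\C$ with the same proofs, the complement $C$ being chosen locally. It remains to show that a constant height $h>0$ is impossible.

Suppose it occurs, and choose $q$ with $\sigma_q\ne0$. If $k\ge2$, put $\beta=\sigma_q$. If $k=1$, then $\sigma_q$ has constant height $h$, and we let $\beta=\tau$ be as in Lemma \ref{lem:tau}. In both cases $\beta\ne0$, and near each point of $\C^n\setminus\{0\}$ there is a holomorphic $1$-form $\theta$ with
\[\theta(E)=1,\qquad\beta^\sharp\theta=0.\]
For $k\ge2$ this is Proposition \ref{prop:modular}. For $k=1$ it holds because $\im\tau^\sharp$ is a subbundle that nowhere contains $E$. A partition of unity gives a smooth $(1,0)$-form $\theta=\sum\theta_i\D y_i$ on $\C^n\setminus\{0\}$ with the same two properties.

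Choose $i$ such that the holomorphic vector field $X=\beta^\sharp\D y_i$ is not identically zero. Then $\iota_X\theta=0$ and $\iota_X\bar\partial\theta=0$. So the $(n,n-1)$-form $\theta\wedge(\bar\partial\theta)^{n-1}$ vanishes wherever $X\neq0$, hence everywhere. But $\sum w_i\theta_iy_i=1$, and the Cauchy--Fantappi\`e formula \cite[Chapter IV]{Ran}, applied to the constant function $1$, gives
\[w_1\cdots w_n\int_{S^{2n-1}}\theta\wedge(\bar\partial\theta)^{n-1}=(2\pi i)^n.\]
This is a contradiction.
\end{proof}

\end{document}
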